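# Analyticity of the FK correlation length for exponentially decaying interactions, and a second transition above saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alimonte and Gassmann proved that the mass of subcritical nearest-neighbour FK-percolation is analytic in the temperature and the direction. We extend this to all exponentially decaying interactions under the no-saturation assumption of Aoun, Ott and Velenik, and prove joint analyticity in the cluster weight $q$ as well. We obtain Ornstein–Zernike asymptotics uniformly in complex parameters, which answers a question of D'Alimonte and Gassmann on zeros of the two-point function. Finally, we disprove the conjecture that the mass is always analytic between the saturation point and the critical point.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$ and let $J:\mathbb Z^d\to[0,\infty)$ satisfy $J_0=0$ and $J_{-y}=J_y$. We assume that the support of $J$ generates $\mathbb Z^d$, and that the convex set
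$$D=\Big\{t\in\mathbb R^d:\ \sum_yJ_ye^{t\cdot y}<\infty\Big\}$$
is a neighbourhood of $0$.

An *edge* is a pair $e=\{x,x+y\}$ with $J_y>0$. It has Euclidean length $|e|=|y|$ and weight $v_e=v_y=e^{\beta J_y}-1$. We write $v(F)=\prod_{e\in F}v_e$, and likewise for other edge weights. For $z=(\beta,q)$ and finite $\Lambda\subset\mathbb Z^d$, the free FK measure on sets $\omega$ of edges in $\Lambda$ is
$$\phi_{\Lambda,z}(\omega)=v(\omega)\,q^{k(\omega)}/Z_\Lambda(z),$$
where $k(\omega)$ is the number of clusters. The nearest-neighbour model is $J_y=\mathbf 1_{|y|=1}$, with $p=1-e^{-\beta}$.

Call $z$ *physical* if $\beta>0$ and $q\ge1$. Then $\phi_z=\lim_\Lambda\phi_{\Lambda,z}$ exists. Let $\beta_c(q)$ be its percolation threshold, and let $\mathcal S=\{(\beta,q):q\ge1,\ 0<\beta<\beta_c(q)\}$. The two-point function and the *mass*, or inverse correlation length, are
$$G_z(x)=\phi_z(0\leftrightarrow x),\qquad m_z(x)=-\lim_{n\to\infty}\tfrac1n\log G_z(\lfloor nx\rfloor).$$
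By the FKG inequality, the limit exists and $0<G_z\le e^{-m_z}$. For $z\in\mathcal S$, the mass is a norm, and it is the support function of the convex body
$$W_z=\{t:\ t\cdot x\le m_z(x)\text{ for all }x\}.$$
For integer $q\ge2$, the truncated Potts two-point function is $(1-1/q)G_z$. All results therefore apply to the Ising and Potts models.

Put $\rho(x)=\sup_{t\in D}t\cdot x$, and define the *saturation point*
$$\beta_{\rm sat}(x)=\inf\{\beta>0:m_{\beta,q}(x)<\rho(x)\}.$$
If $J=\psi e^{-\rho_0}$ for a norm $\rho_0$ and a subexponential $\psi$, then $\rho=\rho_0$.

**Definition.** A vector $x\ne0$ is *regular* at $z\in\mathcal S$ if some $t\in W_z\cap\operatorname{int}D$ satisfies $t\cdot x=m_z(x)$.

This is our form of the no-saturation assumption of [AOV24]. It is automatic for finite-range interactions.

### 1.2 Previous results

Campanino, Chayes and Chayes [CCC] proved analyticity in $p$ of the axial mass of subcritical Bernoulli percolation. For finite-range FK models at fixed parameters, Campanino, Ioffe and Velenik [CIV] proved Ornstein–Zernike (OZ) asymptotics and analyticity in $x$. By [DRT], their results cover the whole subcritical phase.

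The best result on the dependence on temperature is due to D'Alimonte and Gassmann [DG]: for the nearest-neighbour model and fixed $q\ge1$, the mass is jointly analytic in $(\beta,x)$ for $0<\beta<\beta_c$ and $x\neq0$. They leave open whether the functions $G(\lfloor nx\rfloor)$, $n\ge1$, have a common zero-free complex neighbourhood of each subcritical parameter.

For infinite range, Aoun, Ioffe, Ott and Velenik [AIOV] discovered that $\beta_{\rm sat}(x)$ can be positive. The mass is then constant in $\beta$ below $\beta_{\rm sat}(x)$. Aoun, Ott and Velenik [AOV24] proved OZ asymptotics and analyticity in $x$ under the no-saturation assumption, for the Ising model at fixed $\beta$. It has been conjectured that on the whole interval $(\beta_{\rm sat}(x),\beta_c)$:

- **(C1)** the mass is analytic in $\beta$ ([AIOV, Open Problem 1.16], restated in [AOV23] and [DG]);
- **(C2)** OZ asymptotics hold in direction $x$ [AIOV];
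- **(C3)** the no-saturation assumption holds [AOV24].

### 1.3 New results

Write $\hat x=x/|x|$.

**Theorem 1.** *Let $z_0\in\mathcal S$, and let $x_0$ be a unit vector that is regular at $z_0$. There are neighbourhoods $U\subset\mathbb C^2$ of $z_0$ and $V\subset\mathbb C^d$ of $x_0$, and holomorphic functions $m,\Psi$ on $U\times V$ with $\Psi$ nowhere zero, such that the following hold.*

*(a) If $z\in U$ is physical and $x\in V$ is real, then $z\in\mathcal S$, $x$ is regular at $z$, and $m_z(x)=m(z,x)$. In particular, the mass is jointly analytic in $(\beta,q,x)$.*

*(b) All the functions $z\mapsto G_z(x)$ extend holomorphically to $U$. Uniformly in $z\in U$, as $|x|\to\infty$ with $\hat x\in V$,*
$$G_z(x)=\Psi(z,\hat x)\,|x|^{-(d-1)/2}\,e^{-|x|\,m(z,\hat x)}\big(1+O(|x|^{-1/2})\big).$$

**Corollary 2.**

*(a) If $D$ is open, the mass is jointly analytic on all of $\mathcal S\times(\mathbb R^d\setminus\{0\})$. Moreover, every $z_0\in\mathcal S$ has a complex neighbourhood on which $G_z(x)\ne0$ for all $x\in\mathbb Z^d$.*

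*(b) Let $D$ be arbitrary. If $J$ is invariant under a group of linear isometries of $\mathbb Z^d$ whose fixed space is the line $\mathbb Rx$, then (C1)–(C3) hold in direction $x$, for every $q\ge1$.*

Part (a) covers finite-range and superexponentially decaying interactions, and $J=e^{-\rho}$ for any norm $\rho$. It contains the main theorem of [DG] and answers their question on zeros. Part (b) covers $d=1$, and the axes and diagonals when $J$ has the lattice symmetries.

To our knowledge, analyticity in $q$ and the complex asymptotics are new even for the nearest-neighbour model. For infinite range and $q\neq2$, the non-perturbative OZ asymptotics are new even at real parameters.

The next theorem shows that regularity cannot be weakened to $\beta>\beta_{\rm sat}(x)$.

**Theorem 3.** *Let $d\ge2$, $q\ge1$, $x_*=2e_1+e_2$, and*
$$J_y=\exp\big(-a\|y\|_1-\sqrt{a\|y\|_1}\big)\qquad(y\ne0).$$
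*If $a$ is large enough, there are $\beta_{\rm sat}(x_*)\le\beta_1<\beta_*<\beta_c$ such that:*

*(a) $\beta\mapsto m_{\beta,q}(x_*)$ is not twice differentiable at $\beta_*$;*

*(b) for $\beta\in(\beta_1,\beta_*)$, the sequence $G_{\beta,q}(nx_*)\,e^{n\,m_{\beta,q}(x_*)}$ decays faster than every power of $n$.*

*Thus (C1), (C2) and (C3) are false in general.*

### 1.4 Inputs and credit

Besides textbook facts, we use one published result.

**Theorem H** (Hutchcroft [H, Theorem 1.5]). *For $z\in\mathcal S$, the number of vertices in the cluster of $0$ has an exponential tail under $\phi_z$.*

Section 2 controls complex parameters by a short induction on a disagreement coupling. For nearest neighbours and fixed $q$, such bounds were obtained through Glauber dynamics in [O, DG', DG]. Shao and Shi [SS] also derive zero-freeness from real couplings.

Section 3 proves that long clusters have many cuts. The aim is that of [CIV]. The surgery follows Kesten's pattern argument [K]. A volume bound is also used to pay for separating the pieces of a cluster by Aoun and Khettabi [AK], in supercritical Bernoulli percolation.

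Section 4 derives an exact renewal equation with holomorphic coefficients. It uses the random-memory idea of Ott and Velenik [OV], followed by the two-constants theorem. Section 5 proves Theorem 1 and Corollary 2. Section 6 proves Theorem 3 by expanding the direct correlation function, in the tradition of [AbK, PL].

## 2. Two lemmas on clusters

In Sections 2–5 we fix $z_0=(\beta_0,q_0)\in\mathcal S$. An omitted parameter means $z_0$. The letters $c$ and $A$ denote positive constants that may change from line to line.

We use the following standard properties at physical parameters [G].

- **(P1)** The conditional probability that an edge is open, given the states of some other edges, is increasing in those states. The measures $\phi_\Lambda$ increase stochastically to $\phi$, which is translation invariant.
- **(P2)** Given the configuration in $S\subset\Lambda$, and given that all edges between $S$ and $\Lambda\setminus S$ are closed, the configuration in $\Lambda\setminus S$ has law $\phi_{\Lambda\setminus S}$.
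- **(P3)** $\phi_\Lambda(\omega)\le v(F)\,\phi_\Lambda(\omega\setminus F)$ for $F\subset\omega$. In particular, an edge is closed with conditional probability at least $1/(1+v_e)$.

An *animal* $C$ is a finite connected graph made of points of $\mathbb Z^d$ and edges. We write $|C|$ for its number of vertices, and put
$$\ell(C)=1+\sum_{e\in C}|e|.$$
Then $\ell(C)$ bounds the number of vertices, the number of edges and the diameter of $C$. Let $\mathcal C_x$ be the open cluster of $x$, and let $\mathcal C=\mathcal C_0$.

For an animal $C\ni0$ in $\Lambda$, we have $\phi_\Lambda(\mathcal C=C)=q\,v(C)Z_{\Lambda\setminus C}/Z_\Lambda$. Also, $q^{|S|}Z_{\Lambda\setminus S}/Z_\Lambda$ is the probability that all vertices of $S$ are isolated. By (P3) and $\sum_yv_y<\infty$, these events are uniformly approximable by local events. Hence, for physical $z$,
$$R_z(S):=\lim_\Lambda\frac{Z_{\Lambda\setminus S}(z)}{Z_\Lambda(z)}\ \text{ exists},\qquad \phi_z(\mathcal C=C)=\mu_z(C):=q\,v_z(C)R_z(C).$$
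For $x\notin S$, put $R_z(x|S)=R_z(S\cup\{x\})/R_z(S)$. By (P3),
$$R_z(x|S)=q^{-1}\lim_\Lambda\phi_{\Lambda\setminus S,z}(x\text{ is isolated})\ \ge\ r_0:=q^{-1}e^{-\beta\sum_yJ_y}.\tag{1}$$

### 2.1 Cutting a cluster into pieces

The next lemma replaces the BK inequality.

**Lemma 4.** *Let $\Phi\ge1$ be a translation-invariant function of animals, increasing under inclusion. Suppose that $B:=\phi[\Phi(\mathcal C)e^{\kappa|\mathcal C|}]<\infty$ for some $\kappa>0$. Let $\alpha_y=\alpha_{-y}\ge0$ be edge weights with $B\sum_yv_y\alpha_y\le\kappa$. Then*
$$\phi\Big[\sum_{F}\alpha(F)\prod_P\Phi(P)\Big]\le B.$$
*Here $F$ runs over sets of edges of $\mathcal C$, and $P$ runs over the components left when $F$ is deleted from $\mathcal C$.*

*Proof.* Put $b_e=v_e\alpha_e$. For $X\subset\Lambda$, define
$$T_\Lambda(X)=\sum_\omega\phi_\Lambda(\omega)\sum_Fb(F)\prod_P\Phi(P).$$
Now $F$ runs over sets of edges in $\Lambda$ all of which are connected to $X$ in $\omega\cup F$. The product is over the clusters $P$ of $\omega$ that are connected to $X$ in $\omega\cup F$.

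By (P3), the finite-volume version of the expectation in the lemma is at most $T_\Lambda(\{0\})$. By Fatou's lemma, it suffices to prove $T_\Lambda(X)\le B^{|X|}$. We induct on $|\Lambda|$, noting that $T_\Lambda(\emptyset)=1$.

Choose $x\in X$ and condition on $\mathcal C_x=P_0$. Let $F_1$ consist of the edges of $F$ that meet $P_0$. Let $X'$ consist of the vertices outside $P_0$ that belong to $X$ or to an edge of $F_1$. Then $|X'|\le|X|-1+|F_1|$.

A vertex outside $P_0$ is connected to $X$ in $\omega\cup F$ exactly when it is connected to $X'$ in $\omega\cup F$ within $\Lambda\setminus P_0$. By (P2), the sum over $F\setminus F_1$ and the remaining configuration is therefore at most $T_{\Lambda\setminus P_0}(X')$. The induction hypothesis gives
$$T_\Lambda(X)\le B^{|X|-1}\phi_\Lambda\Big[\Phi(\mathcal C_x)\prod_{e\text{ meeting }\mathcal C_x}(1+Bb_e)\Big]\le B^{|X|-1}\phi_\Lambda\big[\Phi(\mathcal C_x)e^{\kappa|\mathcal C_x|}\big].$$
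By (P1), this is at most $B^{|X|}$. ∎

Apply the lemma with $\Phi=1$ and $\alpha_y=e^{c_0|y|}-1$. Its hypotheses hold for small $c_0>0$, by Theorem H and because $0\in\operatorname{int}D$. We obtain
$$\phi\big[e^{c_0\ell(\mathcal C)}\big]<\infty.\tag{2}$$

### 2.2 Complex parameters

We recall the disagreement coupling of $\omega\sim\phi_\Lambda$ and $\omega'\sim\phi_{\Lambda\setminus\{x\}}$. View the second measure as $\phi_\Lambda$ conditioned on $x$ being isolated. Reveal, one at a time, the edges meeting the part of $\mathcal C_x(\omega)$ found so far, using the same uniform variable for both configurations. By (P1), $\omega'\le\omega$ on the revealed edges.

At the end, all edges leaving the vertex set $S$ of $\mathcal C_x(\omega)$ are closed in both configurations. By (P2), we may complete both with a single sample of $\phi_{\Lambda\setminus S}$.

**Lemma 5.** *For every $\varepsilon\in(0,c_0/4]$, there is a bidisc $U_\varepsilon$ centred at $z_0$ to which all the functions $R_z(S)$ extend holomorphically, and on which*
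$$|R_z(S)|\le e^{\varepsilon|S|}R(S),\qquad|q\,v_z(C)|\le e^{\varepsilon\ell(C)}q_0\,v(C).\tag{3}$$
*Every physical $z\in U_\varepsilon$ lies in $\mathcal S$. Uniformly in such $z$, and in disjoint finite sets $\{x\},S,S'$,*
$$0\le\log\frac{R_z(x|S\cup S')}{R_z(x|S)}\le A\sum_{y\in S'}e^{-c|x-y|}.\tag{4}$$

*Proof.* By (2) and dominated convergence, we can choose $\delta\in(0,\varepsilon)$ with
$$\phi\big[2(e^{2\delta\ell(\mathcal C)}-1)\,e^{\varepsilon\ell(\mathcal C)}\big]\le1-e^{-\varepsilon}.$$
Since $J$ is bounded, there is a bidisc $U_\varepsilon$ on which $q/q_0$ and all the ratios $v_e(z)/v_e(z_0)$ are within $\delta$ of $1$. This gives the second bound in (3).

Put
$$Y_\Lambda(\omega)=(q/q_0)^{k(\omega)}\frac{v_z(\omega)}{v(\omega)},\qquad Q_\Lambda=\phi_\Lambda[Y_\Lambda]=\frac{Z_\Lambda(z)}{Z_\Lambda(z_0)}.$$
We prove by induction on $|\Lambda|$, starting from $Q_\emptyset=1$, that $|Q_\Lambda|\ge e^{-\varepsilon}|Q_{\Lambda\setminus\{x\}}|>0$ for all $x\in\Lambda$.

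The function $Y$ factorises over clusters. The coupling therefore gives
$$Q_\Lambda-Q_{\Lambda\setminus\{x\}}=\mathbb E\Big[\big(Y_S(\omega)-Y_{S\setminus\{x\}}(\omega')\big)\,Q_{\Lambda\setminus S}\Big].$$
Write $\ell=\ell(\mathcal C_x(\omega))$. Each of the two $Y$ terms is a product of at most $2\ell$ numbers within $\delta$ of $1$. Their difference has modulus at most $2(e^{2\delta\ell}-1)$. By induction, $|Q_{\Lambda\setminus S}|\le e^{\varepsilon\ell}|Q_{\Lambda\setminus\{x\}}|$. Using (P1) and the choice of $\delta$, we get
$$|Q_\Lambda-Q_{\Lambda\setminus\{x\}}|\le(1-e^{-\varepsilon})\,|Q_{\Lambda\setminus\{x\}}|.$$
This completes the induction.

Thus $Z_{\Lambda\setminus S}(z)/Z_\Lambda(z)$ is holomorphic on $U_\varepsilon$, and is bounded by $e^{\varepsilon|S|}$ times its value at $z_0$. It converges at the physical points, which contain an open subset of $\mathbb R^2$. Vitali's theorem gives the extension and (3).

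For physical $z\in U_\varepsilon$, the same bounds give $\phi_{\Lambda,z}(\mathcal C=C)\le e^{2\varepsilon\ell(C)}\phi_\Lambda(\mathcal C=C)$. Hence $\phi_{\Lambda,z}[e^{c_0\ell(\mathcal C)/2}]\le A$, and so $G_z(x)\le Ae^{-c_0|x|/2}$. There is no percolation at any such $z$. Since $U_\varepsilon$ is open, $z\in\mathcal S$.

Finally, apply the coupling at parameter $z$, in the volume $\Lambda\setminus S$, at a vertex $y$. The two configurations agree on whether $x$ is isolated unless $x\leftrightarrow y$. Therefore
$$0\le R_z(x|S\cup\{y\})-R_z(x|S)\le G_z(x-y).$$
Adding the points of $S'$ one at a time and using (1) proves (4). ∎

In particular, all the series $G_z(x)=\sum_{C\ni0,x}\mu_z(C)$ converge uniformly on $U_\varepsilon$ and are holomorphic there.

## 3. Long clusters have many cuts

Fix $t\in\partial W\cap\operatorname{int}D$, and call $h(x)=t\cdot x$ the *height* of $x$. Since $t\in W$,
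$$G(x)\le e^{-h(x)}.\tag{5}$$
Fix $u$ with $J_u>0$ and $w:=h(u)>0$.

An edge *crosses level* $\tau$ if it joins $\{h\le\tau\}$ to $\{h>\tau\}$. A vertex $y$ is a *cut* of an animal $C$ if $\{y,y+u\}$ is an edge of $C$ and no other edge of $C$ crosses level $h(y)$. The heights of two distinct cuts differ by at least $w$.

A *pointed animal* is a pair $\gamma=(C,x)$ with $0,x\in C$. Its cuts are the cuts $y$ of $C$ with $0\le h(y)<h(x)$. Let $N(\gamma)$ be their number.

**Proposition 6.** *There is $\delta>0$ such that*
$$\sum_{\gamma=(C,x):\ N(\gamma)\le\delta\ell(C)}\mu(C)\,e^{h(x)+\delta\ell(C)}<\infty.$$

*Proof.* Fix $x$ and an integer $n$, and put $H=h(x)$. Let $\mathcal A$ be the set of animals $C\ni0,x$ with $n-1<\ell(C)\le n$ and $N(C,x)\le\delta n$. We show that for some $\delta>0$ and all large $n$, uniformly in $x$,
$$\mu(\mathcal A)\le Ae^{-H-cn}.\tag{6}$$
The proposition follows on decreasing $\delta$ and summing over $n$ and $|x|\le n$.

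If $H<c_0n/2$, then (6) follows from (2). Assume from now on that $H\ge c_0n/2$.

**Step 1: the pieces of the cluster have little excess height.** The *span* of an edge or an animal is the smallest interval containing the heights of its vertices. Write $\operatorname{ht}$ for the length of the span.

Choose $\eta\in(0,1]$ with $(1+\eta)t\in D$. Put
$$\theta=\frac{1+\eta/8}{1+\eta/4}<1,\qquad\Phi(P)=e^{\theta\operatorname{ht}(P)}.$$
Summing (5) over pairs of points of $[-j,j]^d$ gives $\phi[e^{\operatorname{ht}(\mathcal C)};\ell(\mathcal C)\le j]\le(2j+1)^{2d}$. By Hölder's inequality and (2),
$$\phi[\Phi(\mathcal C);\ j-1<\ell(\mathcal C)\le j]\le A(2j+1)^{2d}e^{-c_0(1-\theta)j}.$$
So $\phi[\Phi(\mathcal C)e^{\kappa|\mathcal C|}]<\infty$ for small $\kappa$. By the choice of $\eta$, Lemma 4 applies with $\alpha_y=\lambda e^{(1+\eta)|h(y)|}$ for some $\lambda\in(0,1)$. It gives
$$\sum_{C\ni0}\mu(C)\sum_F\lambda^{|F|}e^{\theta\mathcal H(C,F)}\le B,\tag{7}$$
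where
$$\mathcal H(C,F)=\sum_P\operatorname{ht}(P)+(1+\eta)\sum_{e\in F}\operatorname{ht}(e).$$

Let $K$ be a large constant. For $\tau$ uniform in $[0,K)$, an edge $e$ crosses a level in $\tau+K\mathbb Z$ with probability at most $|t||e|/K$. Hence each $C\in\mathcal A$ has an edge set $F_C$, with $|F_C|\le|t|n/K$, whose deletion leaves pieces $P$ with $\operatorname{ht}(P)\le K$.

By (7), the animals in $\mathcal A$ with $\mathcal H(C,F_C)\ge(1+\eta/4)H$ have total weight at most
$$B\lambda^{-|t|n/K}e^{-(1+\eta/8)H}.$$
For $K$ large, this is at most $Be^{-H-cn}$. Let $\mathcal A'$ be the set of remaining animals in $\mathcal A$.

**Step 2: many levels are thin.** Let $C\in\mathcal A'$. Enlarge the span of each piece, and of each edge of $F_C$, by $w$ on both sides. Let $\nu$ be the sum of the indicators of these intervals, with coefficient $1$ for pieces and $1+\eta$ for edges of $F_C$.

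Since $C$ connects $0$ to $x$, we have $\nu\ge1$ on $[0,H]$. Wherever $\nu>1$, we have $\nu\ge1+\eta$. There are at most $|F_C|+1$ pieces, so for $K$ and $n$ large,
$$\int\nu\le\mathcal H(C,F_C)+6w(|F_C|+1)\le(1+\eta/2)H.$$
Thus $\nu=1$ on a subset of $[0,H]$ of measure at least $H/2$. Now fix $K$.

We have $\sum_P\ell(P)\le\ell(C)\le n$. The enlarged spans of the pieces with $\ell(P)>L$ therefore have total length at most $(K+2w)n/L$. Fix $L$ so that this is at most $c_0n/8\le H/4$.

Call a level $\tau$ *thin* if all edges of $C$ whose span meets $[\tau-w,\tau+w]$ lie in one set of diameter at most $L$. If $\nu(\tau)=1$, these edges all belong to one piece. So the thin levels in $[0,H]$ have measure at least $H/4$.

**Step 3: surgery at a thin level.** Let $\tau\in[w,H)$ be thin. Take the lower endpoint of an edge of $C$ crossing level $\tau$. Translate it by a nonnegative multiple of $u$ to a point $y$ with $\tau-w<h(y)\le\tau$. Some edge of $C$ crosses level $h(y)$, and all such edges lie within distance $L'=L+L|t||u|/w$ of $y$.

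Each of the half-spaces $\{h\le0\}$ and $\{h>0\}$ induces a connected graph. Indeed, given two of its points, take any path between them, translate it by a multiple of $u$ into the half-space, and join its ends to the two points by steps $\pm u$. Hence there is an animal $T$ that contains all lattice points within distance $L'$ of $0$ and has $0$ as a cut. Fix $T$, and fix $M$ such that $T$ lies within distance $M$ of $0$.

The *surgery at $y$* deletes the edges of $C$ crossing level $h(y)$, and then adds $y+T$. The result is connected, contains all vertices of $C$, and has $y$ as a cut. Nothing changes outside the ball of radius $M$ around $y$.

**Step 4: counting.** By Step 2, each $C\in\mathcal A'$ has $r=\lceil c_1n\rceil$ such points $y$, with heights in $[0,H)$ that differ pairwise by more than $2|t|M$. Here $c_1>0$ does not depend on $\delta$. The corresponding balls occupy disjoint ranges of heights, so the surgeries do not interfere.

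Put $k=\lceil\delta n\rceil$. For each $k$-element subset $Y$ of these $r$ points, perform the surgeries at $Y$ to obtain an animal $C'\ni0,x$. The constants $A$ in the rest of this step do not depend on $\delta$.

The edges in a ball of radius $M$ have finitely many possible weights, all positive. Together with (1), this gives $\mu(C)\le A^k\mu(C')$.

A cut of $C'$ whose height is farther than $|t|M$ from $h(Y)$ is a cut of $C$. Cuts are $w$-separated in height, so $N(C',x)\le Ak$. Given $C'$, the set $Y$ is a subset of these cuts, which leaves at most $2^{Ak}$ choices. Given $C'$ and $Y$, there are at most $A^k$ choices for $C$. Consequently,
$$\binom rk\mu(\mathcal A')\le A^kG(x)\le A^ke^{-H}.$$
For large $n$, we have $\binom rk\ge(c_1/2\delta)^k$. Taking $\delta$ small gives $\mu(\mathcal A')\le e^{-H-\delta n}$, which proves (6). ∎

## 4. A holomorphic renewal equation

We keep $t,h,u,w$ as in Section 3.

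**Proposition 7.** *There are a complex neighbourhood $U$ of $z_0$ and functions $g_z,b_z,f_z$ on $\mathbb Z^d$, holomorphic in $z\in U$, such that*
$$G_z=g_z+\sum_{k\ge0}b_z*f_z^{*k},\tag{8}$$
$$\sum_x\sup_{z\in U}\big(|g_z(x)|+|b_z(x)|+|f_z(x)|\big)\,e^{h(x)+c|x|}<\infty.\tag{9}$$
*The function $f_z$ is supported in $\{h\ge w\}$. For physical $z\in U$, all three functions are nonnegative, $b_z(u)>0$, and the support of $f_z$ generates $\mathbb Z^d$.*

*Proof.* **Step 1: decomposition.** Let $\mathcal L$ be the set of pointed animals $(C,x)$ with $C\subset\{h\le h(x)\}$. Let $\mathcal R$ be the set of those with $C\subset\{h>-w\}$.

Given $(C,x)\in\mathcal L$ and $(C',x')\in\mathcal R$, join $C$ to $x+u+C'$ by the edge $\{x,x+u\}$, and point the result at $x+u+x'$. The first part lies in $\{h\le h(x)\}$ and the second in $\{h>h(x)\}$. So the cuts of the resulting pointed animal are exactly $x$, the cuts of $(C,x)$, and the translated cuts of $(C',x')$. Conversely, every cut of a pointed animal splits it in this way.

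Splitting $\gamma$ at a set $I$ of its cuts thus gives $|I|+1$ pointed animals, which we call *blocks*. This is a bijection between pairs $(\gamma,I)$ with $|I|=k+1$ and elements of $\mathcal L\times(\mathcal L\cap\mathcal R)^k\times\mathcal R$. The cuts of the blocks correspond to the cuts of $\gamma$ outside $I$.

Let $R_z^I(\gamma)$ be the product of $R_z$ over the vertex sets of the blocks. Define
$$\pi_z(\gamma)=q\,v_z(C)\sum_I(-1)^{|I|}R_z^I(\gamma).$$
By translation invariance of $R_z$, for each $I$,
$$\Big(\frac{v_u(z)}q\Big)^{|I|}\prod_{\text{blocks }\gamma'}\pi_z(\gamma')=q\,v_z(C)\sum_{I'\supset I}(-1)^{|I'\setminus I|}R_z^{I'}(\gamma).$$
On summing over $I$, only $I'=\emptyset$ survives. Hence
$$\mu_z(C)=\sum_I\Big(\frac{v_u(z)}q\Big)^{|I|}\prod_{\text{blocks }\gamma'}\pi_z(\gamma').\tag{10}$$

**Step 2: physical parameters.** Take $\delta$ from Proposition 6, and write $\ell=\ell(C)$ and $N=N(\gamma)$. We claim that there is $c_2>0$ such that, for all physical $z$ near $z_0$,
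$$0\le\pi_z(\gamma)\le\mu_z(C),\qquad\text{and}\qquad\pi_z(\gamma)\le e^{-c_2\ell}\mu_z(C)\ \text{ if }N>\delta\ell.\tag{11}$$

Number the cuts $1,\dots,N$ by height. They split the vertices of $C$ into sets $S_0,\dots,S_N$, with cut $i$ separating $S_{i-1}$ from $S_i$. Order the vertices so that $S_0$ comes first, then $S_1$, and so on. For $y\in S_j$ and $0\le i\le j$, put
$$r_y(i)=R_z\big(y\,\big|\,\text{the predecessors of }y\text{ in }S_i\cup\dots\cup S_j\big).$$
By (4), $r_y(i)$ is nonincreasing in $i$. The set $S_0\cup\dots\cup S_{i-1}$ is at distance at least $(j-i)w/|t|$ from $y$. So there are independent random variables $\xi_y\in\{0,\dots,j\}$ with
$$\mathbb P(\xi_y\le j-i)=\frac{r_y(i)}{r_y(0)}\ge\exp\big(-Ae^{-c(j-i)}\big),\tag{12}$$
where the inequality is again (4).

Say that $y\in S_j$ *covers* cut $i$ if $j-\xi_y<i\le j$. For a set $I$ of cuts, let $i(y)$ be the largest element of $I\cup\{0\}$ that is at most $j$. Telescoping within each block gives
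$$\mathbb P(\text{no cut in }I\text{ is covered})=\prod_y\frac{r_y(i(y))}{r_y(0)}=\frac{R_z^I(\gamma)}{R_z(C)}.$$
Let $X$ be the number of uncovered cuts. Inclusion–exclusion yields
$$\pi_z(\gamma)=\mu_z(C)\,\mathbb P(X=0).$$
This proves the first part of (11). The preceding formula also shows that $R_z^I(\gamma)\le R_z(C)$.

Suppose now that $N>\delta\ell$. By (12), cut $i$ is uncovered with probability at least $e^{-s_i}$, where $s_i=A\sum_{j\ge i}|S_j|e^{-c(j-i)}$. Since $\sum_is_i\le A\ell$, Jensen's inequality gives
$$\mathbb EX\ge Ne^{-A\ell/N}\ge\delta e^{-A/\delta}\ell.$$

Changing $\xi_y$ to $\xi_y'$ changes $X$ by at most $|\xi_y-\xi_y'|$. So when the variables are revealed one at a time, the martingale increment $\Delta_y$ of $X$ satisfies $|\Delta_y|\le\xi_y+\mathbb E\xi_y$. By (12), the $\xi_y$ have uniform exponential tails. For small $s>0$, the conditional expectation of $e^{-s\Delta_y}$ is therefore at most $e^{As^2}$. There are at most $\ell$ increments, so
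$$\mathbb P(X=0)\le\mathbb Ee^{-sX}\le\exp(-s\,\mathbb EX+As^2\ell).$$
A small enough $s$ proves (11).

**Step 3: complex parameters.** Put $\bar\pi(\gamma)=\mu(C)$ if $N\le\delta\ell$, and $\bar\pi(\gamma)=e^{-c_2\ell}\mu(C)$ otherwise. By (5), the sum of $\mu(C)e^{h(x)}$ over pointed animals with $\ell\le n$ is at most $(2n+1)^d$. Together with Proposition 6, this gives, for some small $\varepsilon>0$,
$$\sum_\gamma\bar\pi(\gamma)\,e^{h(x)+4\varepsilon\ell}<\infty.\tag{13}$$

Consider the function $\Pi(z)=\pi_z(\gamma)/(e^{2\varepsilon\ell}\bar\pi(\gamma))$. Shrink $U_\varepsilon$ so that (11) applies on it. Translate and rescale it to the unit bidisc, with coordinates $(\zeta_1,\zeta_2)$. The points of $[0,1)^2$ are physical, even when $q_0=1$.

By (3) and (11), $|\Pi|\le1$ on $[0,1)^2$. By (3) and $R^I(\gamma)\le R(C)$, on the whole bidisc we have $|\Pi|\le2^Ne^{c_2\ell}\le e^{(1+c_2)\ell}$.

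Let $\varpi$ be the harmonic measure of the unit circle in the unit disc slit along $[0,1)$, extended by $0$ on the slit. Then $\varpi(\zeta)\to0$ as $\zeta\to0$. Apply the two-constants theorem, that is, the maximum principle for $\log|\Pi|$ on the slit disc. Do so first in $\zeta_1$, for $\zeta_2\in[0,1)$, and then in $\zeta_2$. This gives
$$\log|\Pi|\le(1+c_2)\,\ell\,\big(\varpi(\zeta_1)+\varpi(\zeta_2)\big).$$
Hence there is a neighbourhood $U$ of $z_0$, independent of $\gamma$, on which $|\Pi|\le e^{\varepsilon\ell}$. By (13),
$$\sum_\gamma\sup_{z\in U}|\pi_z(\gamma)|\,e^{h(x)+\varepsilon\ell}<\infty.\tag{14}$$

**Step 4: summation.** For a class $\mathcal X$ of pointed animals, let $\pi_z^{\mathcal X}(x)$ be the sum of $\pi_z$ over the members of $\mathcal X$ pointed at $x$. Let $g_z$ be this function for the class of all pointed animals. With $\mathbf 1_u$ the indicator of $\{u\}$, put
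$$b_z=\frac{v_u(z)}q\,\mathbf 1_u*\pi_z^{\mathcal L}*\pi_z^{\mathcal R},\qquad f_z=\frac{v_u(z)}q\,\mathbf 1_u*\pi_z^{\mathcal L\cap\mathcal R}.$$
Since $|x|\le\ell$, (14) implies (9).

The supports of $b_z$ and $f_z$ lie in $\{h>0\}$ and $\{h\ge w\}$ respectively. So only finitely many $k$ contribute to (8) at each point. Summing (10) and using the bijection of Step 1 gives (8), with absolute convergence by (14).

For physical $z$, nonnegativity follows from (11). A pointed animal without cuts has $\pi_z=\mu_z>0$. The one-vertex animal gives $b_z(u)>0$ and $f_z(u)>0$. If $J_y>0$, $h(y)\ge0$ and $y\ne u$, then the single edge $\{0,y\}$, pointed at $y$, belongs to $\mathcal L\cap\mathcal R$ and has no cut. So $f_z(u+y)>0$. These vectors and $u$ generate $\mathbb Z^d$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Write $\hat f(s)=\sum_xf(x)e^{s\cdot x}$. For $z\in\mathcal S$, the bound $G_z\le e^{-m_z}$ and the definition of $m_z$ give
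$$\operatorname{int}W_z\subset\{s\in\mathbb R^d:\hat G_z(s)<\infty\}\subset W_z.\tag{15}$$

Let $t\in\partial W\cap\operatorname{int}D$, and apply Proposition 7. By (9), there is a ball $\mathcal O\subset\operatorname{int}D$ centred at $t$ such that $\hat g_z(s),\hat b_z(s),\hat f_z(s)$ are jointly holomorphic for $z\in U$ and $\operatorname{Re}s\in\mathcal O$.

For physical $z\in U$ and $s\in\mathcal O$, (8) shows that $\hat G_z(s)<\infty$ if and only if $\hat f_z(s)<1$. Also $t\cdot\nabla\hat f_z>0$ on $\mathcal O$. Taking closures in (15), we get
$$W_z\cap\mathcal O=\{s\in\mathcal O:\hat f_z(s)\le1\}.\tag{16}$$
In particular, at $z_0$,
$$\hat f(t)=1,\qquad\hat G(t)=\infty.\tag{17}$$

### Proof of Theorem 1(a)

Take $t$ from the definition of regularity of $x_0$. It maximises $s\cdot x_0$ over $W$, so it lies in $\partial W$. By (16), $x_0=\lambda_0\nabla\hat f(t)$ for some $\lambda_0>0$. Consider the system
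$$\lambda\nabla\hat f_z(s)=x,\qquad\hat f_z(s)=1\tag{18}$$
in the unknowns $(s,\lambda)$. Its Jacobian at the base point is
$$\begin{pmatrix}\lambda_0\nabla^2\hat f(t)&\nabla\hat f(t)\\ \nabla\hat f(t)^{\mathsf T}&0\end{pmatrix}.$$
The Hessian $\nabla^2\hat f(t)$ is positive definite, because $f\ge0$ and its support spans $\mathbb R^d$. Since $\nabla\hat f(t)\ne0$, the Jacobian is invertible.

The implicit function theorem gives a holomorphic solution $s(z,x),\lambda(z,x)$, which is real for real $(z,x)$. Define
$$m(z,x)=s(z,x)\cdot x.$$
Let $z$ be physical and $x$ real, near the base point. Then $\lambda(z,x)>0$ and $\hat f_z$ is convex. By (16) and (18), $s(z,x)$ maximises $s\cdot x$ on $W_z\cap\mathcal O$. As $W_z$ is convex, this local maximum is global. So $m_z(x)=m(z,x)$, and $x$ is regular at $z$. ∎

### Proof of Theorem 1(b)

After permuting and reflecting coordinates, assume that the first coordinate of $x_0$ is positive. Write $x=(x_1,x')$, $\mathbf p=(z,\hat x)$, $\mathbf p_0=(z_0,x_0)$ and $\sigma=s(z,\hat x)$. All estimates below are uniform for $\mathbf p$ close enough to $\mathbf p_0$.

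For $\zeta\in\mathbb C/2\pi i\mathbb Z$ with small real part and $\theta\in[-\pi,\pi]^{d-1}$, put
$$\mathsf F(\zeta,\theta)=\hat f_z\big(\sigma+(\zeta,i\theta)\big),\qquad\mathsf B(\zeta,\theta)=\hat b_z\big(\sigma+(\zeta,i\theta)\big).$$

At $\mathbf p_0$, the restriction of $\mathsf F$ to $\operatorname{Re}\zeta=0$ is the characteristic function of a probability law whose support generates $\mathbb Z^d$. It equals $1$ only at the origin, where $\partial_\zeta\mathsf F>0$. Also, at $\mathbf p_0$, $|\mathsf F|<1$ when $\operatorname{Re}\zeta<0$.

By the implicit function theorem and compactness, we can choose $\eta>0$, then an arbitrarily small $\theta_0>0$, and then $\eta'>0$, such that for $\mathbf p$ near $\mathbf p_0$:

- If $|\theta|\le\theta_0$, the equation $\mathsf F=1$ has exactly one root $\zeta=\varphi(\theta)$ with $|\operatorname{Re}\zeta|\le\eta$. This root is simple, is holomorphic in $(\mathbf p,\theta)$, and satisfies $|\varphi|<\eta/2$ and $\varphi(0)=0$.
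- If $|\theta|\ge\theta_0$, there is no root with $-\eta\le\operatorname{Re}\zeta\le\eta'$.

For $\mathbf p$ near $\mathbf p_0$, we also have $\sum_y|f_z(y)|e^{\operatorname{Re}\sigma\cdot y-\eta y_1}<1$. Fourier inversion of (8) therefore gives
$$e^{\sigma\cdot x}\big(G_z(x)-g_z(x)\big)=\int\frac{d\theta}{(2\pi)^{d-1}}\int_{-\eta-i\pi}^{-\eta+i\pi}\frac{d\zeta}{2\pi i}\,\frac{\mathsf B}{1-\mathsf F}\,e^{-\zeta x_1-i\theta\cdot x'}.$$
Move the inner contour to $\operatorname{Re}\zeta=\eta$ if $|\theta|\le\theta_0$, and to $\operatorname{Re}\zeta=\eta'$ otherwise. The shifted integrals are $O(e^{-c|x|})$. So is $e^{\sigma\cdot x}g_z(x)$, by (9). The residue gives
$$e^{\sigma\cdot x}G_z(x)=\int_{|\theta|\le\theta_0}\frac{d\theta}{(2\pi)^{d-1}}\,\frac{\mathsf B}{\partial_\zeta\mathsf F}(\varphi(\theta),\theta)\,e^{-|x|\chi(\theta)}+O(e^{-c|x|}),$$
where $\chi(\theta)=\hat x_1\varphi(\theta)+i\theta\cdot\hat x'$. For $d=1$ there is no integral, and the proof is complete.

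Differentiate $\mathsf F(\varphi(\theta),\theta)=1$ twice and use (18). This gives $\chi(\theta)=\frac12\theta\cdot Q\theta+O(|\theta|^3)$, where
$$\theta\cdot Q\theta=\lambda(z,\hat x)\ \xi\cdot\nabla^2\hat f_z(\sigma)\,\xi,\qquad\xi=(-\theta\cdot\hat x'/\hat x_1,\ \theta).$$
The matrix $Q$ is positive definite at $\mathbf p_0$, so $\operatorname{Re}Q$ is uniformly positive definite nearby. If $\theta_0$ is small, then for $|\theta|\le\theta_0$,
$$\big|e^{-|x|\chi(\theta)}-e^{-|x|\theta\cdot Q\theta/2}\big|\le A|x||\theta|^3e^{-c|x||\theta|^2}.$$
The factor $\mathsf B/\partial_\zeta\mathsf F$ differs from its value at $\theta=0$ by $O(|\theta|)$. Gaussian integration now gives the stated asymptotics, with
$$\Psi(z,\hat x)=(2\pi)^{-(d-1)/2}(\det Q)^{-1/2}\,\frac{\hat b_z(\sigma)}{\partial_1\hat f_z(\sigma)}.$$
This function is holomorphic and is positive at $\mathbf p_0$, so it has no zeros nearby. ∎

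### Proof of Corollary 2

(a) We first show that $W_z\subset D$ for all $z\in\mathcal S$, by a comparison with directed paths (compare [AIOV, AOV23]).

Let $t\in W_z\setminus\{0\}$ and $0<\theta<1$. Consider a path from $0$ with steps $y_1,\dots,y_n$ satisfying $t\cdot y_i>0$. By (1), it is the cluster of $0$ with probability at least $r_0^{n+1}\prod_iv_{y_i}$. So by (15),
$$\infty>\hat G_z(\theta t)\ge r_0\sum_{n\ge0}\Big(r_0\sum_{t\cdot y>0}v_ye^{\theta t\cdot y}\Big)^n.$$
The inner sum is therefore less than $1/r_0$. Letting $\theta\uparrow1$ gives $t\in D$.

If $D$ is open, every $x\ne0$ is thus regular at every $z\in\mathcal S$. Analyticity follows from Theorem 1(a) and homogeneity in $x$.

Cover the unit sphere by finitely many neighbourhoods $V$ from Theorem 1. Part (b) of that theorem gives a neighbourhood of $z_0$ on which $G_z(x)\ne0$ for all $x$ outside a fixed finite set. Each remaining $G_z(x)$ is positive at $z_0$, so it suffices to shrink the neighbourhood.

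(b) Averaging over the group is the orthogonal projection onto $\mathbb Rx$. It maps each of the convex sets $W_z$ and $D$ into itself. Hence $t=m_z(x)\,x/|x|^2$ lies in $W_z$. If $m_z(x)<\rho(x)$, the same averaging shows that $\lambda t\in D$ for some $\lambda>1$. Since $0\in\operatorname{int}D$, we get $t\in\operatorname{int}D$. So $x$ is regular, and Theorem 1 applies. (For coordinate axes, this criterion for regularity was noted in [AOV24].) ∎

## 6. Proof of Theorem 3

In this section $\|\cdot\|$ is the $\ell^1$ norm, and $d$ and $q$ are fixed. We have $D=[-a,a]^d$ and $\rho=a\|\cdot\|$. Put $\beta=qe^{\sqrt a}\lambda$, so that
$$\beta J_y=q\lambda\,\psi(y)\,e^{-a\|y\|},\qquad\psi(y)=\exp\big(-\sqrt a\,(\sqrt{\|y\|}-1)\big)\le1.$$
The objects $G,W,m$ now refer to this $\beta$.

### 6.1 The direct correlation function

**Lemma 8.** *For large $a$, every $\lambda\in(0,1]$ is subcritical, and there is a $C^\infty$ function $K$ on $[0,1]\times D$ such that*
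$$\hat G(t)\big(1-K(\lambda,t)\big)=1\qquad\text{for }t\in\operatorname{int}W.\tag{19}$$
*Moreover, the $C^2$ norm of $K(\lambda,t)-\lambda\sum_ie^{t_i-a}$ on $[0,1]\times[0,a]^d$ tends to $0$ as $a\to\infty$.*

*Proof.* We use a standard counting bound. Suppose that nonnegative edge weights sum to at most $\varepsilon$ at each vertex. Then the animals with $n$ edges that contain a given vertex have total weight at most $(4\varepsilon)^n$. Indeed, each is the image, bijectively on edges, of one of at most $4^n$ rooted plane trees.

**Step 1: small complex weights.** Put $r_y=c_de^{-\|y\|}$, with $c_d$ chosen so that $\sum_yr_y\le1/100$. Allow arbitrary complex edge weights with $|v_e|\le r_e$. The normalised partition functions $\tilde Z_\Lambda=q^{-|\Lambda|}Z_\Lambda$ satisfy
$$\tilde Z_\Lambda=\sum_{C\ni x}q^{1-|C|}v(C)\,\tilde Z_{\Lambda\setminus C}.$$
The one-vertex animal contributes $\tilde Z_{\Lambda\setminus\{x\}}$. Since $\sum_{n\ge1}2^n(4/100)^n<1/2$, induction on $|\Lambda|$ gives $|\tilde Z_\Lambda|\ge\frac12|\tilde Z_{\Lambda\setminus\{x\}}|>0$.

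The matrix $\mathsf G(x,y)=\phi_\Lambda(x\leftrightarrow y)$ is therefore holomorphic in the weights. It has unit diagonal, and
$$\sum_{y\ne x}|\mathsf G(x,y)|\le\sum_{n\ge1}n\,2^{n+1}(4/100)^n<\tfrac12.\tag{20}$$
So $\mathsf K=I-\mathsf G^{-1}$ is holomorphic, with entries of modulus at most $1$.

**Step 2: expansion in 2-connected graphs.** For a finite edge set $\Gamma$, let $\mathsf G_\Gamma$ and $\mathsf K_\Gamma$ be these matrices for the graph formed by $\Gamma$. Extend $\mathsf K_\Gamma$ by zero to $\mathbb Z^d\times\mathbb Z^d$. If $\Gamma_1$ and $\Gamma_2$ share at most one vertex, then
$$\mathsf K_{\Gamma_1\cup\Gamma_2}=\mathsf K_{\Gamma_1}+\mathsf K_{\Gamma_2}.\tag{21}$$
This is clear if they share no vertex. If they share a vertex $o$, the FK measure on the union is a product measure. Its matrix $\mathsf G$ restricts to $\mathsf G_{\Gamma_i}$ on each part, and $\mathsf G(x,y)=\mathsf G(x,o)\mathsf G(o,y)$ for $x,y$ in different parts. Direct multiplication shows that $\mathsf G^{-1}=\mathsf G_{\Gamma_1}^{-1}+\mathsf G_{\Gamma_2}^{-1}-E_{oo}$, where the two inverses are extended by zero and $E_{oo}$ is the matrix unit at $o$. This is (21).

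Define
$$k_\Gamma=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}\mathsf K_{\Gamma'},\qquad\text{so that}\qquad\mathsf K_\Gamma=\sum_{\Gamma'\subset\Gamma}k_{\Gamma'}.$$
By (21), $k_\Gamma=0$ unless $\Gamma$ is a single edge or is 2-connected. Also $k_\Gamma(x,y)=0$ unless $x$ and $y$ are vertices of $\Gamma$.

The entries of $k_\Gamma$ are bounded by $2^{|\Gamma|}$, where $|\Gamma|$ counts edges. They vanish when $v_e=0$ for some $e\in\Gamma$. The Schwarz lemma in each variable gives
$$|k_\Gamma(x,y)|\le\prod_{e\in\Gamma}\frac{2|v_e|}{r_e}.\tag{22}$$

**Step 3: summation.** Return to our weights, with complex $|\lambda|\le2$. Constants in this step do not depend on $a$. For large $a$, we have $|v_y|\le Ae^{-a\|y\|}\le r_y$. By (20), there is no percolation for real $\lambda\in(0,2]$. This proves the first assertion.

A 2-connected graph containing $0$ and $x\neq0$ contains two edge-disjoint paths between them. So $\|x\|\le\frac12\sum_{e\in\Gamma}\|e\|$. By (22), the 2-connected graphs with more than one edge satisfy
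$$\sum_xe^{(a+1)\|x\|}\sum_{\Gamma}\sup_\lambda|k_\Gamma(0,x)|\le\sum_{\Gamma\ni0}|\Gamma|\prod_{e\in\Gamma}Ae^{-(a-3)\|e\|/2}.\tag{23}$$
By the counting bound, the right side tends to $0$ as $a\to\infty$.

For the single edge $\Gamma=\{\{0,y\}\}$, put
$$p_y=\frac{v_y}{q+v_y}=\lambda\psi(y)e^{-a\|y\|}\big(1+O(e^{-a})\big).$$
Then $k_\Gamma(0,y)=p_y/(1-p_y^2)$ and $k_\Gamma(0,0)=-p_y^2/(1-p_y^2)$.

Set $k(x)=\sum_\Gamma k_\Gamma(0,x)$ and $K(\lambda,t)=\hat k(t)$. All moments of $\psi$ are finite. Together with (23) and Cauchy's estimates in $\lambda$, this shows that $K$ is $C^\infty$ on $[0,1]\times D$.

For $t\in[0,a]^d$, the edges $\{0,e_i\}$ give the main term $\lambda\sum_ie^{t_i-a}$, up to $O(e^{-a})$. The edges $\{0,-e_i\}$ and the diagonal single-edge terms contribute $O(e^{-a})$. The remaining terms are controlled by (23) and by $\sum_{\|y\|\ge2}\|y\|^2\psi(y)\to0$. With Cauchy's estimates in $\lambda$, this proves the $C^2$ bound.

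Finally, $\mathsf G=I+\mathsf K\mathsf G$ in finite volume. For $\lambda\in(0,1]$, dominated convergence gives $G=\mathbf 1_0+k*G$. Since $W\subset D$, taking transforms gives (19). ∎

### 6.2 The shape of $W$

By (19) and continuity, $K\le1$ on $W$. If $t\in\partial W\cap\operatorname{int}D$, then (17) and Fatou's lemma give $\hat G(\theta t)\to\infty$ as $\theta\uparrow1$. Hence $K(\lambda,t)=1$. It follows that a path in $\operatorname{int}D$ which starts at $0$, and along which $K<1$, stays in $W$.

Now restrict to
$$\lambda\in[0.6,0.7],\quad\tau\in[0,0.1],\quad\sigma\in[0,1],\qquad t(\tau,\sigma)=(a-\tau,\,a-\sigma,\,0,\dots,0).$$
By Lemma 8, $K(\lambda,t(\tau,\sigma))$ converges in $C^2$ to $\lambda(e^{-\tau}+e^{-\sigma})$ as $a\to\infty$. This limit exceeds $1.1$ at $\sigma=0$, is below $0.96$ at $\sigma=1$, and has a strictly negative $\sigma$-derivative.

For large $a$, the equation $K=1$ therefore has a unique solution $\sigma=\Sigma(\lambda,\tau)\in(0,1)$. The function $\Sigma$ is smooth, and it converges in $C^2$ to $-\log(\lambda^{-1}-e^{-\tau})$.

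Let $\tau>0$ and $\sigma>\Sigma(\lambda,\tau)$. Go along a segment from $0$ to $t(\tau,1)$, and then along a segment to $t(\tau,\sigma)$. This path lies in $\operatorname{int}D$, and $K<1$ along it by Lemma 8. Since $W$ is closed, we conclude that throughout the above ranges,
$$t(\tau,\sigma)\in W\iff\sigma\ge\Sigma(\lambda,\tau).\tag{24}$$

### 6.3 Proof of Theorem 3(a)

Put $E(\lambda,\tau)=2\tau+\Sigma(\lambda,\tau)$. As $a\to\infty$,
$$\partial_\tau E\ \longrightarrow\ 2-\frac{\lambda e^{-\tau}}{1-\lambda e^{-\tau}}\qquad\text{in }C^1.$$
The limit has the sign of $2/3-\lambda e^{-\tau}$. So we may fix $a$ large enough that the following hold:

- $\partial_\tau^2E>0$ and $\partial_\lambda\partial_\tau E<0$ throughout;
- $\partial_\tau E(\lambda,0.1)>0$ for all $\lambda\in[0.6,0.7]$;
- $\partial_\tau E(\lambda,0)$ changes sign from positive to negative at a unique $\lambda_*\in(0.6,0.7)$.

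The minimiser $\tau(\lambda)$ of $E(\lambda,\cdot)$ is thus $0$ for $\lambda\le\lambda_*$. For $\lambda>\lambda_*$, it lies in $(0,0.1)$, and it tends to $0$ as $\lambda\downarrow\lambda_*$.

By reflection symmetry and convexity, the maximum of $t\cdot x_*$ over $W$ is attained in the plane spanned by $e_1$ and $e_2$. In that plane, $t(\tau,\sigma)\cdot x_*=3a-2\tau-\sigma$. Since $W\subset D$, the body $W$ has no points with $\tau<0$. By (24), the minimiser of $E$ therefore gives a local maximum of $t\cdot x_*$ on the planar section of $W$. By convexity, this maximum is global:
$$m(x_*)=3a-E(\lambda,\tau(\lambda))<3a=\rho(x_*).$$
Let $\beta_1$ and $\beta_*$ correspond to $\lambda=0.6$ and $\lambda=\lambda_*$. Then $\beta_{\rm sat}(x_*)\le\beta_1<\beta_*<\beta_c$.

For $\lambda<\lambda_*$, the second $\lambda$-derivative of $m(x_*)$ is $-\partial_\lambda^2E(\lambda,0)$. For $\lambda>\lambda_*$, differentiating $\partial_\tau E(\lambda,\tau(\lambda))=0$ shows that it is
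$$-\partial_\lambda^2E+\frac{(\partial_\lambda\partial_\tau E)^2}{\partial_\tau^2E},\qquad\text{evaluated at }(\lambda,\tau(\lambda)).$$
The two one-sided limits at $\lambda_*$ differ by a strictly positive amount. ∎

### 6.4 Proof of Theorem 3(b)

Fix $\lambda\in(0.6,\lambda_*)$, and drop it from the arguments of $K$. Put
$$t=t(0,\Sigma(\lambda,0)),\qquad\xi=(1,\ \partial_\tau\Sigma(\lambda,0),\ 0,\dots,0).$$
Then $m(x_*)=t\cdot x_*$, $K(t)=1$ and $t\cdot\nabla K(t)>0$. Differentiating the equation that defines $\Sigma$ gives $\partial_\xi K(t)=0$. On the other hand, $\xi\cdot x_*=\partial_\tau E(\lambda,0)>0$.

At $t_n=(1-1/n)t\in\operatorname{int}W$, we therefore have $1-K(t_n)\ge c/n$ and $\partial_\xi K(t_n)=O(1/n)$. Each higher derivative of $K$ is bounded.

By Faà di Bruno's formula, $\partial_\xi^{2j}(1-K)^{-1}$ is a linear combination, over partitions of $\{1,\dots,2j\}$, of the terms
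$$\frac1{1-K}\prod_{\text{parts }P}\frac{\partial_\xi^{|P|}K}{1-K}.$$
At $t_n$, a singleton part contributes $O(1)$. Every other part contributes $O(n)$, and there are at most $j$ of those. By (19),
$$\sum_x(\xi\cdot x)^{2j}\,G(x)\,e^{t_n\cdot x}=\partial_\xi^{2j}\hat G(t_n)=O(n^{j+1}).$$
All terms on the left are nonnegative. Keeping only $x=nx_*$ gives
$$G(nx_*)\,e^{n\,m(x_*)}=O(n^{1-j})\qquad\text{for every }j.$$
This proves (b). By Theorem 1(b), $x_*$ is not regular at these parameters, so (C3) fails together with (C1) and (C2). ∎
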